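\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,dsfont}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\fp}{{\rm fp}}
\newcommand{\RH}{{\rm RH}}
\newcommand{\GRH}{{\rm GRH}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\D}{\mathcal D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{exe}{Example}

\begin{document}

\title{On Chebyshev's bias over a prescribed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
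We determine which kinds of Chebyshev bias occur over a given number field $K$. If $K/\Q$ is not Galois, we prove unconditionally that $K$ carries a race between two conjugacy classes in which one class is never behind and its lead tends to infinity. For every $K$, we classify the regimes of Hayani's parameters $(\iota,\gamma)$ in terms of the splitting types of $K$. Every admissible pair $(\iota,\gamma)$ is realized by two conjugacy classes, so biases caused by $2d$-th roots exist for all odd squarefree $d$. We then prove that the extreme bias predicted for $\gamma<2\iota$ is equivalent to the Riemann Hypothesis for all quotients $\zeta_E/\zeta$ with $E/\Q$ Galois. Finally, assuming GRH but neither Artin's conjecture nor linear independence, we show that a race with infinitely many sign changes takes each sign with positive lower logarithmic density, and we construct higher-root races whose lower and upper densities lie strictly between $1/2$ and $1$.
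\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and main results}
Chebyshev~\cite{Ch} noticed in 1853 that primes congruent to $3$ modulo $4$ tend to outnumber those congruent to $1$. Littlewood~\cite{Li} proved that the lead nevertheless changes infinitely often, and Knapowski and Tur\'an~\cite{KT} asked whether the same holds in every race between two residue classes. Rubinstein and Sarnak~\cite{RS} measured the bias by a logarithmic density, assuming the Generalized Riemann Hypothesis (GRH) and a linear independence hypothesis (LI) on the zeros. Ng~\cite{Ng} extended their theory to number fields, assuming also Artin's holomorphy conjecture (AC); see also~\cite{Dev,FJ}.

Fiorilli and Jouve~\cite{FJ2} then found base fields $K$ over which some races have, unconditionally, a permanent winner. They observed that their mechanism is impossible when $K/\Q$ is Galois, and asked how rare it is. Hayani~\cite{Hay1,Hay2} developed it into a general theory, which we now recall.

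Let $L/K$ be a Galois extension of number fields with group $G$. A \emph{race over $K$} is a class function $t\colon G\to\R$ with $\langle t,1\rangle=0$. After inflating $t$ we may assume that $L/\Q$ is Galois, with group $G^+$. Put
\[\pi(x;L/K;t):=\sum_{N\mathfrak p\le x}t(\varphi_{\mathfrak p}),\]
where $\varphi_{\mathfrak p}$ is the Frobenius class and we omit the finitely many $\mathfrak p$ dividing the absolute discriminant $D_L$. The race between two conjugacy classes $C_1,C_2$ of $G$ is
\[t_{C_1,C_2}:=\frac{|G|}{|C_1|}\mathds 1_{C_1}-\frac{|G|}{|C_2|}\mathds 1_{C_2}.\]
We write $\underline\delta(t)$ and $\overline\delta(t)$ for the lower and upper logarithmic densities of $\{x:\pi(x;L/K;t)>0\}$, and $\delta(t)$ for their common value when they agree.

Let $f_\ell$ be the $\ell$-th power map, let $r_\ell(g)$ be the number of $\ell$-th roots of $g$ in $G$, and set
\[v_\ell=v_\ell(t):=\Ind_G^{G^+}(t\circ f_\ell),\qquad\text{so that}\qquad\langle v_\ell,1\rangle=\langle t,r_\ell\rangle.\]
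The parameters of~\cite{Hay2} are
\[\iota(t):=\min\{\ell\text{ squarefree}:v_\ell\ne0\},\qquad\gamma(t):=\min\{\ell\text{ squarefree}:\langle t,r_\ell\rangle\ne0\},\]
with $\min\emptyset=\infty$. They satisfy $\iota\le\gamma$ and $\gamma\ge2$. If $\iota=\infty$, the counting function vanishes. If $\gamma<2\iota$, Hayani proves under GRH that
\begin{equation}\label{extreme}
\pi(x;L/K;t)\sim\mu(\gamma)\langle t,r_\gamma\rangle\frac{x^{1/\gamma}}{\log x},
\end{equation}
and this is unconditional when $\gamma=\iota$. If $\iota<\infty$ and $\gamma\ge2\iota$, he proves under GRH, AC and LI that $0<\delta(t)<1$. In the absence of central zeros, such a race is biased exactly when $\gamma=2\iota$, and the bias comes from $2\iota$-th roots. His main construction gives two-class races with $(\iota,\gamma)=(p,2p)$ for every odd prime $p$.

In these works the groups are chosen first, and $K$ is the fixed field that results. For instance, the example of~\cite{Hay2} with $p=3$ has $[K:\Q]=28561!/96$. We ask instead what can happen over a field given in advance. Our first result shows that the obstruction noticed by Fiorilli and Jouve is the only one. We denote by $\overline K$ the Galois closure of $K$ over $\Q$.

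\begin{thm}\label{nonGalois}
Let $K$ be a number field that is not Galois over $\Q$, and let $p$ be the least prime factor of $[\overline K:K]$. There exist a Galois extension $L/\Q$ containing $K$, conjugacy classes $C_1,C_2$ of $\Gal(L/K)$, a constant $c>0$ and a set $\mathcal T$ of rational primes of positive density such that
\[\pi(x;L/K;t_{C_1,C_2})=c\cdot\#\{q\in\mathcal T:q\le x^{1/p}\}\qquad\text{for all }x\ge2.\]
Moreover, for every finite Galois extension $L'/\Q$ containing $L$, there are conjugacy classes $C_1',C_2'$ of $\Gal(L'/K)$ and $c'>0$ such that $\pi(x;L'/K;t_{C_1',C_2'})\sim c'x^{1/p}/\log x$.
\end{thm}

If $K/\Q$ is Galois, every race has $\iota\in\{1,\infty\}$. Thus, under GRH, AC and LI, a number field carries a race with a permanent winner if and only if it is not Galois over $\Q$.

The finer behaviour over $K$ is governed by its splitting types.

\begin{defi}
Let $\D(K)$ be the set of squarefree $d\ge1$ for which some rational prime, unramified in $K$, has a prime factor in $K$ of residue degree $e$ for every divisor $e$ of $d$.
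\end{defi}

\begin{thm}\label{classification}
Let $K$ be a number field and let $\iota$ be a squarefree integer.
\begin{enumerate}
\item There is a race $t$ over $K$ with $\iota(t)=\iota$ if and only if $\iota\in\D(K)$. In that case there is one with $\gamma(t)=\infty$.
\item Let $\gamma\ge2$ be squarefree, with $\iota\le\gamma<2\iota$. There is a race over $K$ with parameters $(\iota,\gamma)$ if and only if $\iota,\gamma\in\D(K)$.
\item There is a race over $K$ with parameters $(\iota,2\iota)$ if and only if $\iota\in\D(K)$ and $\iota$ is odd.
\end{enumerate}
\end{thm}

Call $K$ an \emph{$\Sy_n$-field} if $[K:\Q]=n$ and $\Gal(\overline K/\Q)\cong\Sy_n$. For such a field, $\D(K)$ consists of the squarefree $d$ with $\sum_{e\mid d}e\le n$. The least degree of a field carrying a race with parameters $(d,2d)$ is therefore the sum of the divisors of $d$. For $d=3$ it is $4$.

Theorem~\ref{classification} allows arbitrary class functions. Races between two classes are more rigid, but they still realize every pair.

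\begin{thm}\label{twoclass}
Let $\iota\le\gamma$ be squarefree integers with $\gamma\ge2$. If $n$ is large enough in terms of $\gamma$, every $\Sy_n$-field carries a race $t_{C_1,C_2}$ with parameters $(\iota,\gamma)$.
\end{thm}

Following~\cite{Hay2}, a finite group has property $\mathcal P(d;x,y)$ if $x,y$ have the same order, $r_\ell(x)=r_\ell(y)$ for all squarefree $\ell<d$, and $r_d(x)<r_d(y)$. The next result answers the existence part of Question~2, and Question~3, of that paper.

\begin{thm}\label{groups}
\begin{enumerate}
\item For every squarefree $d\ge2$, there is an explicit metabelian group with property $\mathcal P(d;x,y)$.
\item Let $d\ge3$ be odd and squarefree. Every group with property $\mathcal P(2d;x,y)$ embeds in a symmetric group $G^+$ in such a way that the race between the classes of $x$ and $y$ has parameters $(d,2d)$.
\end{enumerate}
\end{thm}

Symmetric groups are Galois groups over $\Q$ and have no symplectic irreducible representations. Hence the set $\mathcal E_d$ of~\cite{Hay2}, shown there to be non-empty for prime $d$, is non-empty for all odd squarefree $d\ge3$.

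\subsection{The role of the hypotheses}
Hardy and Littlewood~\cite{HL} and Landau~\cite{La} showed that an exponentially weighted form of Chebyshev's assertion is equivalent to the Riemann Hypothesis for $L(s,\chi_{-4})$. For prime ideals there is an equivalence of this kind with no weight. It shows that GRH is needed in~\eqref{extreme}, except for the zeros of $\zeta$ itself.

\begin{thm}\label{equivalence}
The following statements are equivalent.
\begin{enumerate}
\item For every finite Galois extension $E/\Q$, the function $\zeta_E(s)/\zeta(s)$ has no zero with $\Re s>1/2$.
\item For every race $t$ with $\gamma<2\iota$, over every number field, $\pi(x;L/K;t)$ has the sign of $\mu(\gamma)\langle t,r_\gamma\rangle$ for all large $x$.
\end{enumerate}
\end{thm}

In particular, (2) implies the Riemann Hypothesis for every non-principal Dirichlet $L$-function.

By contrast, AC and LI can be removed from two of the conclusions of~\cite{Hay2}. In response to a question of Fiorilli and Lamzouri, it is shown there under all three hypotheses that a race changes sign infinitely often if and only if $0<\delta<1$. For lower and upper densities, GRH suffices.

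\begin{thm}\label{dichotomy}
Assume $\GRH(L)$, and let $t$ be a race with $\iota(t)<\infty$. Then either $\pi(x;L/K;t)$ tends to $+\infty$ or to $-\infty$, or else $\underline\delta(t)>0$ and $\underline\delta(-t)>0$.
\end{thm}

GRH also suffices to produce biases caused by higher roots.

\begin{thm}\label{biased}
Let $d$ be odd and squarefree.
\begin{enumerate}
\item Let $d\ge3$, and let $K$ be an $\Sy_n$-field with $n$ large in terms of $d$. There are infinitely many extensions $L/K$, each with a race $t=t_{C_1,C_2}$ of parameters $(d,2d)$, such that the following hold.
\begin{enumerate}
\item The central zeros do not contribute: $\sum_\chi\langle v_d,\chi\rangle\,\ord_{s=1/2}L(s,\chi)=0$, where $\chi$ runs over the irreducible characters of $G^+$.
\item Unconditionally, $\pi(x;L/K;t)$ changes sign infinitely often.
\item Under $\GRH(L)$, and after possibly replacing both classes by their inverses, $1/2<\underline\delta(t)\le\overline\delta(t)<1$.
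\end{enumerate}
\item Assume GRH, and let $K$ be any number field with $2d\in\D(K)$. There is a race $t$ over $K$ with parameters $(d,2d)$ for which $\delta(t)$ exists and lies in $(1/2,1)$.
\end{enumerate}
\end{thm}

The last two proofs use an idea of Kaczorowski~\cite{Ka}, described in~\cite[\S4]{FK}: by almost periodicity, the values of a sum over zeros at small $x$ recur with positive lower density. Other approaches weaken LI~\cite{Dev,MN} or weight the primes~\cite{Hay3}.

\subsection{Assumptions and structure of the paper}
The hypothesis $\GRH(L)$ says that the non-trivial zeros of $\zeta_L$ lie on the critical line, and GRH says this for all $L$. For AC and LI, which are never used in our proofs, see~\cite[\S1.3]{Hay2}. Theorems~\ref{nonGalois}, \ref{classification}, \ref{twoclass}, \ref{groups} and~\ref{equivalence} are unconditional.

In \S\ref{analytic} we write a race over $K$ as a finite sum of counting functions over $\Q$, one for each residue degree. This gives the obstruction in Theorem~\ref{classification} and leads to Theorem~\ref{dichotomy}. In \S\ref{constructions} we use Kummer theory to make any subgroup of $\Gal(\overline K/\Q)$ the image of a centralizer. Root counts then become counts of fixed points of permutations, and the existence theorems follow. In \S\ref{varying} we fix the groups and vary the field. Averaging over fields proves Theorem~\ref{equivalence}, and prescribing the Frobenius elements of small primes proves Theorem~\ref{biased}.

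\subsection*{Notation and conventions}
\begin{itemize}
\item We write $X=G^+/G$ for the set of embeddings of $K$ in $L$. The group $G^+$ acts on $X$ through $\Gamma:=\Gal(\overline K/\Q)$.
\item If $g$ acts on a finite set $O$, then $O^g$ is its set of fixed points and $\fp_O(g):=|O^g|/|O|$.
\item A class function $u$ is \emph{odd} if $u(g^{-1})=-u(g)$ for all $g$.
\item The letter $q$ denotes a rational prime. For a class function $u$ on $G^+$, we put $\pi(z;u):=\pi(z;L/\Q;u)$, and $\theta(z;u)$ is the same sum with weight $\log q$.
\item Enlarging $L$ inflates each $v_\ell$, so it preserves $\iota$ and $\gamma$. We add class functions attached to different extensions of $K$ by passing to a compositum.
\end{itemize}

\section{Analytic tools for prime ideal races}\label{analytic}
\subsection{Decomposition by residue degree}
For $\xi=aG\in X$ and $g\in G^+$ fixing $\xi$, put $t_\xi(g):=t(a^{-1}ga)$. By the definition of induction,
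\begin{equation}\label{vl}
v_\ell(g)=\sum_{\xi\in X^g}t_\xi(g^\ell).
\end{equation}
Let $X_f(g)$ be the union of the cycles of $g$ of length $f$, and define the class function
\[u_f(g):=\frac1f\sum_{\xi\in X_f(g)}t_\xi(g^f).\]
The first two parts of the next lemma are a finite form of the inclusion-exclusion used in~\cite{FJ2,Hay1}.

\begin{lem}\label{degrees}
\begin{enumerate}
\item We have $\pi(x;L/K;t)=\sum_{f\le[K:\Q]}\pi(x^{1/f};u_f)$.
\item We have $fu_f(g)=\sum_{\ell\mid f}\mu(\ell)v_\ell(g^{f/\ell})$. In particular, $u_f=\mu(f)v_f/f$ for $f<2\iota(t)$.
\item If $d<2\iota(t)$ is squarefree and $v_d\ne0$, then $d\in\D(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q\nmid D_L$ have Frobenius element $g$. The primes of $K$ above $q$ correspond to the cycles of $g$ on $X$. A cycle of length $f$ through $aG$ gives a prime of norm $q^f$ whose Frobenius class contains $a^{-1}g^fa$. This proves (1).

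Fix $f$ and $g$, and put $c_e:=\sum_{\xi\in X_e(g)}t_\xi(g^f)$ for $e\mid f$. By~\eqref{vl}, $v_{f/k}(g^k)=\sum_{e\mid k}c_e$ for $k\mid f$. M\"obius inversion gives
\begin{equation}\label{ce}
c_e=\sum_{k\mid e}\mu(e/k)\,v_{f/k}(g^k).
\end{equation}
The case $e=f$ is the formula in (2). If $f<2\iota(t)$, every proper divisor of $f$ is less than $\iota(t)$, which gives the rest of (2).

For (3), take $f=d$ and choose $g$ with $v_d(g)\ne0$. Only $k=1$ contributes to~\eqref{ce}, so $c_e=\mu(e)v_d(g)\ne0$ for every $e\mid d$. Hence $g$ has a cycle of each length $e\mid d$, and Chebotarev's theorem shows that $d\in\D(K)$.
\end{proof}

\subsection{Explicit formulas}
Let $u\ne0$ be a real class function on $G^+$ with $\langle u,1\rangle=0$. Define $a(n)$ by
\[\sum_{n}\frac{a(n)}{n^s}=-\sum_\chi\langle u,\chi\rangle\frac{L'}{L}(s,\chi),\]
and put $\psi(z;u):=\sum_{n\le z}a(n)$. Thus $a(n)$ is real, $|a(n)|\le\|u\|_\infty\Lambda(n)$, and $a(q^k)=u(\varphi_q^k)\log q$ for $q\nmid D_L$. For $0<\Re\rho<1$ put
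\[\nu(\rho):=\sum_\chi\langle u,\chi\rangle\,\ord_{s=\rho}L(s,\chi).\]
We say that $\RH(u)$ holds if $\nu(\rho)=0$ whenever $\Re\rho\ne1/2$.

By Artin's induction theorem, $u=\sum_jc_j\Ind\lambda_j$, where the $\lambda_j$ are linear characters of cyclic subgroups. Each $L(s,\lambda_j)$ is a Hecke $L$-function whose zeros in the critical strip are zeros of $\zeta_L$. So $\GRH(L)$ implies $\RH(u)$, and the classical facts on Hecke $L$-functions carry over by linearity, without AC. The functional equation gives $\nu(1-\overline\rho)=\nu(\rho)$. The truncated explicit formula~\cite{LO} gives $\pi(z;u)\ll_{L,u,\varepsilon}z^{1/2+\varepsilon}$ under $\RH(u)$. By~\cite[Lemma 5.4]{LO},
\begin{equation}\label{zerocount}
\sum_{|\Im\rho-T|\le1}|\nu(\rho)|\ll\log\bigl(D_L(|T|+3)\bigr).
\end{equation}

For $h\in C_c^\infty(\R)$ put $\widehat h(s):=\int h(y)e^{sy}\,dy$. Weil's explicit formula~\cite[Ch.~XVII]{Lang} for a Hecke character $\lambda$ of finite order has the form
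\[\sum_n\Bigl(a_\lambda(n)h(\log n)+\frac{a_{\overline\lambda}(n)}{n}h(-\log n)\Bigr)=-\sum_\rho\widehat h(\rho)+\mathcal A_\lambda(h).\]
Here $a_\lambda(n)$ are the coefficients of $-L'/L(s,\lambda)$. The distribution $\mathcal A_\lambda$ depends only on the conductor, the gamma factors and the pole, so $\mathcal A_\lambda=\mathcal A_{\overline\lambda}$. On $(0,\infty)$ it is given by a smooth function, coming from the pole and the trivial zeros. The polar terms cancel for $u$, because $\langle u,1\rangle=0$. Hence, for $h$ supported in $(0,\infty)$,
\begin{equation}\label{EF}
\sum_na(n)h(\log n)=-\sum_\rho\nu(\rho)\widehat h(\rho)+\int h(y)\kappa(y)\,dy,
\end{equation}
where $\kappa$ is smooth and $\kappa(y)\ll1$ for $y\ge1$. \emph{The implied constants here and in~\eqref{zerocount} depend only on the pair $(G^+,u)$, and not on $L$.}

We record a slight variant of Hayani's estimate.

\begin{cor}\label{asymptotic}
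Suppose that $\gamma<2\iota$. Then~\eqref{extreme} holds if $\gamma=\iota$, and also if $\RH(u)$ holds for all $u$ on $G^+$ of mean zero.
\end{cor}
\begin{proof}
Apply Lemma~\ref{degrees}. The terms with $f<\iota$ vanish. For $\iota\le f<\gamma$ the function $u_f$ has mean zero, and it contributes $O(x^{1/(2\iota)+\varepsilon})$. The term $f=\gamma$ gives the main term, by Chebotarev's theorem. The others are $O(x^{1/(\gamma+1)})$.
\end{proof}

\subsection{Proof of Theorem~\ref{dichotomy}}
Assume $\RH(u)$, and consider the real trigonometric polynomials
\[F_T(y):=-\sum_{|\Im\rho|\le T}\frac{\nu(\rho)}{\rho}e^{iy\Im\rho}.\]
We use the Stepanov norm, defined by $\|F\|^2:=\sup_{Y\in\R}\int_Y^{Y+1}|F|^2$. Majorizing the indicator of an interval by a Fej\'er kernel gives
\[\Bigl\|\sum_jb_je^{i\tau_jy}\Bigr\|^2\ll\sum_{|\tau_j-\tau_k|\le1}|b_jb_k|.\]
By~\eqref{zerocount}, $F_T$ therefore converges in this norm to a function $F$ on $\R$, and
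\begin{equation}\label{stepanov}
\|F\|\ll_{G^+,u}\log(3D_L).
\end{equation}
As distributions, $(e^{y/2}F)'=-\sum_\rho\nu(\rho)e^{\rho y}$. By~\eqref{EF}, after changing $F$ on a null set,
\begin{equation}\label{Fpsi}
e^{y/2}F(y)=\psi(e^y;u)+R(y)\qquad(y>0),
\end{equation}
where $R$ is smooth and $R(y)=O(y)$ as $y\to\infty$.

\begin{lem}\label{support}
Assume $\RH(u)$. Then $F(y)$ has a limiting distribution $\eta$ as $y\to\infty$, of mean $-2\nu(1/2)$. The support $I$ of $\eta$ is an interval with non-empty interior, and $F(y)\in I$ for all $y>0$.
\end{lem}
\begin{proof}
For a Lipschitz function $\phi$, put $H_\phi(Y):=\int_Y^{Y+1}\phi(F(y))\,dy$. This is the uniform limit of the same integrals for $F_T$. It is therefore almost periodic in the sense of Bohr, and has a mean value. Since $\|F\|<\infty$, these mean values equal $\int\phi\,d\eta$ for a probability measure $\eta$. Taking $\phi$ to be the identity gives the mean of $\eta$.

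Now take $\phi$ to be the distance to $I$. Then $H_\phi$ is non-negative and almost periodic with mean zero, so it vanishes identically. Thus $F(y)\in I$ almost everywhere. By right continuity this holds for all $y>0$.

By~\eqref{Fpsi}, $F$ is continuous on $(0,\infty)$ apart from jumps $a(n)/\sqrt n$ at the points $\log n$. Some jump is non-zero, by Chebotarev's theorem, so $I$ is not a point. If $I$ had a gap, $F$ would lie on each side of it for arbitrarily large $y$ without ever entering it. This is impossible, since the jumps tend to zero.
\end{proof}

\begin{lem}\label{race}
Let $t$ be a race with $d:=\iota(t)<\infty$ and $\gamma(t)\ge2d$. Put
\[u:=\frac{\mu(d)}{d}v_d,\qquad b:=\frac{\mu(2d)}{d}\langle t,r_{2d}\rangle,\qquad\Theta(y):=\frac1d\sum_{N\mathfrak p\le e^{dy}}t(\varphi_{\mathfrak p})\log N\mathfrak p.\]
Under $\GRH(L)$ there is $\varepsilon>0$ such that
\begin{equation}\label{Theta}
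\Theta(y)=e^{y/2}\bigl(F(y)+b\bigr)+O\bigl(e^{(1/2-\varepsilon)y}\bigr).
\end{equation}
Suppose instead that $\RH(u)$ holds and $v_f=0$ for all squarefree $f$ with $d<f<2d$. Then~\eqref{Theta} holds with error $o(e^{y/2})$. In both cases,
\begin{equation}\label{densities}
\eta\bigl((-b,\infty)\bigr)\le\underline\delta(t)\le\overline\delta(t)\le\eta\bigl([-b,\infty)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Put $z=e^y$. As in Lemma~\ref{degrees}(1), $\Theta(y)=\sum_f(f/d)\,\theta(z^{d/f};u_f)$. Lemma~\ref{degrees}(2) gives $u_d=u$ and $2u_{2d}=u\circ f_2+\mu(2d)v_{2d}/d$. Also $\theta(z;u)+\theta(z^{1/2};u\circ f_2)=\psi(z;u)+O(z^{1/3})$. Hence
\[\Theta(y)=\psi(z;u)+\sum_{d<f\le2d}\frac{\mu(f)}{d}\theta(z^{d/f};v_f)+O\bigl(z^{d/(2d+1)}\bigr).\]
For squarefree $f<2d$ the function $v_f$ has mean zero. Both forms of~\eqref{Theta} now follow from~\eqref{Fpsi} and Chebotarev's theorem, used in the first case with its error term under GRH.

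Summation by parts gives
\begin{equation}\label{parts}
\pi(e^{dy};L/K;t)=\frac{\Theta(y)}{y}+\int_{(\log2)/d}^y\frac{\Theta(y')}{y'^2}\,dy'.
\end{equation}
The integral is $O(e^{y/2}/y^2)$, because $\|F\|<\infty$. Thus $ye^{-y/2}\pi(e^{dy};L/K;t)=F(y)+b+o(1)$, which implies~\eqref{densities}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
By Corollary~\ref{asymptotic} we may assume $\gamma\ge2\iota$. If $-b$ is interior to $I$, then~\eqref{densities}, applied to $t$ and to $-t$, gives the second alternative.

Otherwise Lemma~\ref{support} shows that $F+b$ has constant sign on $(0,\infty)$, say $F+b\ge0$. Its mean is positive, because $I$ is not a point. The mean value of an almost periodic function is approached uniformly over long intervals. So there is $Y_0$ such that $\int_{y-Y_0}^y(F+b)\ge1$ for all $y>Y_0$. By~\eqref{Theta} and~\eqref{parts},
\[\pi(e^{dy};L/K;t)\ge\frac{e^{(y-Y_0)/2}}{y^2}-O\bigl(e^{(1/2-\varepsilon)y}\bigr),\]
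which tends to $+\infty$.
\end{proof}

\subsection{Odd class functions}
Real zeros are the usual obstacle to unconditional sign changes. For odd functions they cancel.

\begin{lem}\label{odd}
Let $u\ne0$ be a real odd class function on $G^+$.
\begin{enumerate}
\item We have $\nu(\rho)=0$ for all real $\rho\in(0,1)$.
\item If $\RH(u)$ fails, then $\pi(z;u)/\sqrt z$ is unbounded above and below.
\item If $\RH(u)$ holds, then $e^{y/2}F(y)=\psi(e^y;u)+c_0$ for $y>0$, where $c_0$ is a constant and $c_0\ll_{G^+,u}1+\log\log(3D_L)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may write $u=\frac12\sum_jc_j(\Ind\lambda_j-\Ind\overline\lambda_j)$. The functions $L(s,\lambda_j)$ and $L(s,\overline\lambda_j)$ have the same order at each real point, which gives (1).

Suppose that $\pi(z;u)/\sqrt z$ is bounded on one side. Put $\Pi(z):=\sum_{2\le n\le z}a(n)/\log n$, so that $\Pi(z)=\pi(z;u)+O(\sqrt z)$. For some $C$ and some choice of sign, $C\sqrt z\pm\Pi(z)\ge0$ on $[1,\infty)$. The Mellin transform of this function is
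\[\frac{C}{s-1/2}\pm\frac{P(s)}{s},\qquad\text{where }P'(s)=-\sum_na(n)n^{-s}.\]
By (1), it continues analytically along $(1/2,\infty)$. Landau's theorem~\cite[Lemma 2.1]{FK} shows that it is holomorphic for $\Re s>1/2$. So $\nu$ vanishes there, and $\RH(u)$ follows by symmetry. This proves (2).

For (3), note that the terms $\mathcal A_\lambda$ cancel in Weil's formula. On the whole real line we obtain
\[(e^{y/2}F)'=\sum_na(n)\Bigl(\delta_{\log n}-\frac1n\delta_{-\log n}\Bigr),\]
where $\delta_y$ is a Dirac mass. Hence there is $c_0$ such that $e^{y/2}F(y)=c_0+\psi(e^y;u)$ for $y>0$, while for almost all $y<0$,
\[e^{y/2}F(y)=c_0+\sum_{n\le e^{-y}}\frac{a(n)}{n}=c_0+O(1+|y|).\]
Put $Y=2\log\log(3D_L)$, and choose such a $y\in[-Y-1,-Y]$ with $|F(y)|\le\|F\|$. The bound for $c_0$ follows from~\eqref{stepanov}.
\end{proof}

\section{Explicit constructions over a given field}\label{constructions}
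\subsection{Races supported on one class of $G^+$}
Let $\omega\in G^+$ have centralizer $Z$, and let $O_1,\dots,O_k$ be distinct $Z$-orbits in $X^\omega$. The sets
\[C_i:=\{a^{-1}\omega a:aG\in O_i\}\]
are conjugacy classes of $G$. They are distinct, because $a^{-1}\omega a$ determines the coset $Za$. Given real numbers $c_i$, define
\begin{equation}\label{tPhi}
t:=\sum_ic_i\frac{|G|}{|C_i|}\mathds 1_{C_i},\qquad\Phi:=\sum_ic_i\,\fp_{O_i}.
\end{equation}

\begin{lem}\label{local}
We have $v_\ell(g)=0$ unless $g^\ell$ is conjugate to $\omega$, and $v_\ell(g)=|Z|\Phi(g)$ if $g^\ell=\omega$. Moreover, $\langle t,r_\ell\rangle=\sum_{g\in G^+,\ g^\ell=\omega}\Phi(g)$.
\end{lem}
\begin{proof}
The first assertion is clear from~\eqref{vl}. If $aG\in O_i$, the centralizer of $a^{-1}\omega a$ in $G$ is conjugate to the stabilizer of $aG$ in $Z$. So $|G|/|C_i|=|Z|/|O_i|$. Thus $t_\xi(\omega)=c_i|Z|/|O_i|$ for $\xi\in O_i$, and $t_\xi(\omega)=0$ on the rest of $X^\omega$. Any $g$ with $g^\ell=\omega$ lies in $Z$, and~\eqref{vl} gives $v_\ell(g)=|Z|\Phi(g)$. The last formula follows, since $\omega$ has $|G^+|/|Z|$ conjugates.
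\end{proof}

\subsection{Prescribing a centralizer}\label{kummer}
Fix $K$, and let $m$ be a prime not dividing $2|\Gamma|D_{\overline K}$. We always take $m$ larger than the finitely many integers $\ell$ under consideration. Put $M:=\overline K(\mu_m)$ and $\Delta:=\Gal(M/\Q)=\Gamma\times\F_m^\times$. The order of $\Delta$ is prime to $m$.

Fix a prime $q_0$ that splits completely in $M$, and a prime $\mathfrak q_0$ above it. Let $\alpha\in O_M$ satisfy the following condition:
\begin{equation}\label{admissible}
\alpha\text{ has valuation $1$ at $\mathfrak q_0$ and valuation $0$ at the other primes above }q_0.
\end{equation}
Let $L$ be obtained from $M$ by adjoining an $m$-th root $\alpha_\sigma$ of $\sigma\alpha$ for each $\sigma\in\Delta$. By~\eqref{admissible}, the $\sigma\alpha$ are independent modulo $m$-th powers. So $g\mapsto(g\alpha_\sigma/\alpha_\sigma)_\sigma$ identifies $W:=\Gal(L/M)$ with $\prod_{\sigma\in\Delta}\mu_m$. Each $s\in\Delta$ lifts to $L$ by $\alpha_\sigma\mapsto\alpha_{s\sigma}$. Hence $L/\Q$ is Galois, with group
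\[G^+=W\rtimes\Delta,\qquad(sw)_\sigma=s(w_{s^{-1}\sigma}).\]
This group and its action on $X$ do not depend on $\alpha$. We write $W$ additively. It is a free $\F_m[\Delta]$-module of rank one, generated by a vector $\mathbf e$ supported at $\sigma=1$.

Let $S$ be a subgroup of $\Gamma$. The vector
\begin{equation}\label{w1}
w=\sum_{s\in S}s\mathbf e
\end{equation}
has stabilizer $S$ in $\Delta$, and it is not conjugate to $-w$. Suppose that $\tau\in\Gamma\setminus S$ is an involution normalizing $S$. Then
\begin{equation}\label{w2}
w=\sum_{s\in S}(s\mathbf e-\tau s\mathbf e)
\end{equation}
also has stabilizer $S$, and it satisfies $\tau w=-w$.

\begin{prop}\label{transfer}
Let $w\in W$ have stabilizer $S\le\Gamma$, and let $s_*$ be central in $S$. Let $O_1,\dots,O_k$ be distinct $S$-orbits in $X^{s_*}$. Put $\omega:=(w,s_*)$, and define $t$ and $\Phi$ by~\eqref{tPhi}. For $\ell<m$, we have $v_\ell\ne0$ if and only if $\Phi(s)\ne0$ for some $s\in S$ with $s^\ell=s_*$. Moreover,
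\[\langle t,r_\ell\rangle=\sum_{s\in S,\ s^\ell=s_*}\Phi(s)\frac{|W^{s_*}|}{|W^s|}.\]
When $s_*=1$, the weight of $s$ in this sum is $|W|^{1-1/\Ord(s)}$.
\end{prop}
\begin{proof}
The elements $w$ and $s_*$ commute and have coprime orders. So $Z$ is the intersection of their centralizers, namely $W^{s_*}\rtimes S$. Its orbits on $X$ are those of $S$, and Lemma~\ref{local} applies.

An element $(w',s)\in Z$ is an $\ell$-th root of $\omega$ exactly when $s^\ell=s_*$ and $\sum_{0\le j<\ell}s^jw'=w$. For such $s$, the operator $\ell^{-1}\sum_{0\le j<\ell}s^j$ projects $W^{s_*}$ onto $W^s$, which contains $w$. There are therefore $|W^{s_*}|/|W^s|$ solutions $w'$. The last assertion holds because $W$ is free.
\end{proof}

\subsection{Proofs of Theorems~\ref{nonGalois} and~\ref{classification}}
\begin{proof}[Proof of Theorem~\ref{nonGalois}]
A point stabilizer in $\Gamma$ has order $[\overline K:K]$, so it contains a subgroup $S$ of order $p$. As $\Gamma$ acts faithfully, $S$ has an orbit $O_1$ of size $p$, as well as an orbit $O_2$ of size $1$. Take $w$ as in~\eqref{w1}, $s_*=1$ and $(c_1,c_2)=(1,-1)$. Then $t=t_{C_1,C_2}$. We have $\Phi(1)=0$, and $\Phi(s)=-1$ for $s\in S\setminus\{1\}$.

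By Lemma~\ref{local}, $v_1=0$ and $v_p=-p|W|\mathds 1_{\mathcal C}$. Here $\mathcal C$ is the non-empty set of $g\notin W$ such that $g^p$ is conjugate to $w$. Thus $u_1=0$ and $u_p=|W|\mathds 1_{\mathcal C}$. If $u_f(g)\ne0$, then $g$ has a cycle of length $f$ and $g^f$ is conjugate to $w$. So $g$ is conjugate to an element of $W\rtimes S$, and $f\in\{1,p\}$. Lemma~\ref{degrees}(1) now gives the exact formula, with $c=|W|$ and $\mathcal T=\{q\nmid D_L:\varphi_q\subset\mathcal C\}$.

Next inflate $t$ to $G'=\Gal(L'/K)$. Suppose that the function $r_p$ on $G'$ were the restriction of a class function on $\Gal(L'/\Q)$. Since $v_1=0$, Frobenius reciprocity would give $\langle t,r_p\rangle=0$, which is false. Hence two classes $C_1',C_2'$ of $G'$ are conjugate in $\Gal(L'/\Q)$ and satisfy $r_p(C_1')<r_p(C_2')$. Their race has $1<\iota\le\gamma\le p$.

By Lemma~\ref{degrees}(3), $\iota\in\D(K)$. So $\iota$ divides the order of an element of $\Gamma$ with a fixed point, and hence divides $[\overline K:K]$. By the minimality of $p$, we get $\iota=\gamma=p$. Corollary~\ref{asymptotic} completes the proof.
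\end{proof}

\begin{exe}
Smaller extensions often suffice. Let $L$ be the Galois closure of a quartic $\Sy_4$-field $E$, and let $K$ be its cubic resolvent, so that $G$ is dihedral of order $8$. Let $C_2$ consist of the central involution of $G$, and $C_1$ of the other two double transpositions. Lemmas~\ref{degrees} and~\ref{local} give
\[\pi(x;L/K;\mathds 1_{C_1})-2\pi(x;L/K;\mathds 1_{C_2})=\#\{q\le\sqrt x:q\text{ is inert in }E\}.\]
\end{exe}

\begin{proof}[Proof of Theorem~\ref{classification}]
The conditions are necessary by Lemma~\ref{degrees}(3), and because a finite $\gamma(t)$ is squarefree.

Conversely, let $d\in\D(K)$. Choose $g\in\Gamma$ having a cycle $O_e$ of length $e$ for each $e\mid d$. If $d$ is odd, replace $g$ by a suitable $g^{2^k}$, so that its order is odd; this preserves the sets $O_e$ as cycles. Apply Proposition~\ref{transfer} with $m>2d$, with $S=\langle g\rangle$, $s_*=g^d$ and $c_e=\mu(e)$, and with $w$ as in~\eqref{w1}. Call the resulting class function $t_d$. We have
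\[\Phi(g^j)=\sum_{e\mid\gcd(j,d)}\mu(e),\]
which is $1$ if $\gcd(j,d)=1$ and $0$ otherwise. Since $d$ divides $\Ord(g)$, the equation $g^{j\ell}=g^d$ implies $d\mid j\ell$. Therefore, for $\ell<m$,
\begin{equation}\label{td}
v_\ell(t_d)=0\ \text{ if }d\nmid\ell,\qquad\text{and}\qquad\langle t_d,r_d\rangle>0.
\end{equation}
For $d\ge2$, this shows that $t_d$ is a race with parameters $(d,d)$.

Put $t_d^-(h):=t_d(h)-t_d(h^{-1})$. Every $v_\ell(t_d^-)$ is odd, so $\gamma(t_d^-)=\infty$. The elements $\omega$ and $\omega^{-1}$ are not conjugate, because $w$ and $-w$ are not. So $v_d(t_d)$ and its composite with inversion have disjoint supports, and $\iota(t_d^-)=d$. This proves (1). For (2), take $t_\gamma$ if $\iota=\gamma$, and $t_\iota^-+t_\gamma$ otherwise.

For (3), let $d=\iota$ be odd. Let $\epsilon$ be the character of a quadratic field not contained in $L$, and put $t=t_d\otimes\epsilon$. Then $v_\ell(t)=v_\ell(t_d)\otimes\epsilon^\ell$, so $\iota(t)=d$. This function has mean zero for odd $\ell$, and it vanishes for even $\ell<2d$ by~\eqref{td}. Finally, $g=s^2$ for a generator $s$ of $S$. As $s^{2d}=s_*$ and $\Phi(s)=1$, we get $\langle t,r_{2d}\rangle>0$.
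\end{proof}

\subsection{Proof of Theorem~\ref{twoclass}}\label{twoclassproof}
We need two transitive actions whose fixed point ratios first differ at elements of order $d$. Let $d\ge2$ be squarefree, and let $\F$ be a prime field with $|\F|\equiv1\pmod d$. Let $U_d\subset\F^\times$ be the subgroup of order $d$. For $e\mid d$, let $V_e$ be the line on which $c\in U_d$ acts by $c^e$. Put
\[V_d^\pm:=\bigoplus_{e\mid d,\ \mu(d/e)=\pm1}V_e,\qquad S_d:=(V_d^+\oplus V_d^-)\rtimes U_d.\]
The group $S_d$ acts transitively on each $V_d^\pm$ by affine maps. We write $\fp_d^\pm$ for the two fixed point ratios.

\begin{lem}\label{gadget}
Let $s\in S_d$ have order prime to $|\F|$. Then $\fp_d^-(s)>0$. The quotient $\fp_d^+(s)/\fp_d^-(s)$ equals $|\F|$ if $\Ord(s)=d$, and equals $1$ otherwise.
\end{lem}
\begin{proof}
The element $s$ fixes the barycentre of any of its orbits on $V_d^+\oplus V_d^-$. So it is conjugate to some $c\in U_d$. Now
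\[\dim(V_d^+)^c-\dim(V_d^-)^c=\sum_{\Ord(c)\mid e\mid d}\mu(d/e),\]
which is $1$ if $\Ord(c)=d$ and $0$ otherwise. The case $c=1$ shows that $|V_d^+|=|V_d^-|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoclass}]
Take all prime fields of order greater than $\gamma$. In each case below, we choose a finite group containing $S$ and a faithful action of it whose restriction to $S$ contains $O_1\sqcup O_2$. For example, take the actions induced from $O_1$ and $O_2$ together with the regular action. After adding fixed points, this embeds the group in $\Gamma=\Sy_n$ for all large $n$. We then apply Proposition~\ref{transfer} with $s_*=1$ and $(c_1,c_2)=(1,-1)$.

\emph{Case 1: $\iota=\gamma$.} Take $S=S_\gamma$, $O_1=V_\gamma^+$, $O_2=V_\gamma^-$, and $w$ as in~\eqref{w1}. By Lemma~\ref{gadget}, $\Phi$ vanishes on elements of order less than $\gamma$ and is positive on those of order $\gamma$. So the parameters are $(\gamma,\gamma)$.

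\emph{Case 2: $\iota=1$.} In Case 1, replace $C_2$ by $C_2^{-1}$. The root counts are unchanged, but the two classes are no longer conjugate in $G^+$. So the parameters are $(1,\gamma)$.

\emph{Case 3: $2\le\iota<\gamma$.} Take $S=S_\iota\times S_\iota\times S_\gamma$ and
\[O_1=V_\iota^+\times V_\iota^-\times V_\gamma^+,\qquad O_2=V_\iota^-\times V_\iota^+\times V_\gamma^-.\]
Let $\tau$ exchange the first two factors of $S$. Embed $S\rtimes\langle\tau\rangle$ in $\Gamma$, and take $w$ as in~\eqref{w2}. We have $\Phi=\Phi_1+\Phi_2$, where
\begin{align*}
\Phi_1(s_1,s_2,s_3)&=\bigl(\fp_\iota^+(s_1)\fp_\iota^-(s_2)-\fp_\iota^-(s_1)\fp_\iota^+(s_2)\bigr)\fp_\gamma^-(s_3),\\
\Phi_2(s_1,s_2,s_3)&=\fp_\iota^+(s_1)\fp_\iota^-(s_2)\bigl(\fp_\gamma^+(s_3)-\fp_\gamma^-(s_3)\bigr).
\end{align*}
Suppose that $s$ has order at most $\gamma$. Then $\Phi_1(s)\ne0$ if and only if exactly one of $s_1,s_2$ has order $\iota$. Also $\Phi_2(s)\ge0$, with strict inequality if and only if $s_3$ has order $\gamma$. Hence
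\begin{equation}\label{case3}
v_\iota\ne0,\qquad\text{and}\qquad v_\ell=0\ \text{ if }\ell<\gamma\text{ and }\iota\nmid\ell.
\end{equation}
Conjugation by $\tau$ preserves orders and changes the sign of $\Phi_1$. So $\Phi_1$ contributes nothing to $\langle t,r_\ell\rangle$. This number is therefore zero for $\ell<\gamma$ and positive for $\ell=\gamma$.
\end{proof}

\begin{lem}\label{visodd}
In Case 3, the function $v_\iota$ is odd.
\end{lem}
\begin{proof}
Since $w$ is conjugate to $-w$, both $v_\iota(g)$ and $v_\iota(g^{-1})$ vanish unless $g^\iota$ is conjugate to $w$. We may thus assume that $g^\iota=w$. Let $s\in S$ be the image of $g$. The element $\tau g^{-1}\tau^{-1}$ is also an $\iota$-th root of $w$. Fixed point ratios are invariant under inversion, so Lemma~\ref{local} gives
\[v_\iota(g^{-1})=|Z|\Phi_1(\tau s^{-1}\tau^{-1})=-|Z|\Phi_1(s)=-v_\iota(g).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{groups}}
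For (1), let a cyclic group $U$ of order $d^2$ act on $V_d^\pm$ through a surjection $U\to U_d$. Let $a$ generate the kernel, and put
\[H:=(V_d^+\rtimes U)\times(V_d^-\rtimes U),\qquad x:=(a,1),\qquad y:=(1,a).\]
Let $\ell\le d$ be squarefree, and put $e=\gcd(\ell,d)$. In $U$, the element $a$ has $e$ roots of degree $\ell$. Each of them maps to an element $c\in U_d$ of order $e$. As in Proposition~\ref{transfer}, each lifts to $1/\fp_d^\pm(c)$ roots in $V_d^\pm\rtimes U$. The identity has $e$ roots in $U$; they act trivially and lift uniquely. Thus
\[r_\ell(x)=e^2/\fp_d^+(c),\qquad r_\ell(y)=e^2/\fp_d^-(c),\]
and Lemma~\ref{gadget} shows that $H$ has property $\mathcal P(d;x,y)$.

For (2), let $H$ have property $\mathcal P(2d;x,y)$, and put $k=\Ord(x)$. Let $N_e(x)$ be the number of cyclic subgroups containing $\langle x\rangle$ with index $e$. An $\ell$-th root of $x$ has order $ek$ for some $e\mid\ell$. The number of such roots is $c(\ell,e)N_e(x)$, where $c(\ell,e)=\varphi(ek)/\varphi(k)$ if $\gcd(ek,\ell)=e$, and $c(\ell,e)=0$ otherwise; here $\varphi$ is Euler's function. Since $c(\ell,\ell)>0$, induction gives $N_e(x)=N_e(y)$ for all squarefree $e<2d$, and $N_{2d}(x)<N_{2d}(y)$. This has three consequences:
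\begin{itemize}
\item for squarefree $\ell<2d$, the elements $x$ and $y$ have equally many $\ell$-th roots of each order, as already observed in~\cite{Hay1};
\item the subgroups $\langle x\rangle$ and $\langle y\rangle$ are not conjugate;
\item there is an element $s$ of order $dk$ with $s^d=y$.
\end{itemize}

Let $\Xi$ be induced to $H$ from the indicator function of the generators of $\langle s\rangle$. Then $\Xi(g)\ne0$ exactly when $\langle g\rangle$ is conjugate to $\langle s\rangle$, and
\[dk\,\Xi=\sum_{e\mid dk}\mu(e)\frac{dk}{e}\Ind_{\langle s^e\rangle}^H1.\]
The action of $H$ on its subsets by translation has character $g\mapsto2^{|H|/\Ord(g)}$, and it contains every transitive $H$-set. So for a large integer $j$ there is a faithful $H$-set $\Omega$ with
\[|\Omega^g|=j\,2^{|H|/\Ord(g)}+dk\,\Xi(g).\]
Let $G^+$ be the symmetric group of $\Omega$, and let $t$ be the race between the classes of $x$ and $y$. For $\sigma\in G^+$, the value $v_\ell(\sigma)$ is a positive multiple of
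\[\#\{g\in H:g^\ell=x,\ g\sim\sigma\}-\#\{g\in H:g^\ell=y,\ g\sim\sigma\},\]
where $\sim$ denotes conjugacy in $G^+$.

The cycle type of $g$ is determined by the numbers of fixed points of its powers. If $\Ord(g)<dk$, it therefore depends only on $\Ord(g)$. Hence $v_\ell=0$ for all squarefree $\ell<d$.

Finally, suppose that $g^d=x$ and $g\sim s$. Then $g$ and $s$ have the same order and the same number of fixed points, so $\Xi(g)\ne0$. Thus $\langle g\rangle$ is conjugate to $\langle s\rangle$ in $H$. Then $\langle x\rangle$ is conjugate to $\langle y\rangle$, a contradiction. Therefore $v_d(s)<0$, and $\iota(t)=d$. \qed

\section{Varying the extension}\label{varying}
We use twice the following standard bound~\cite[Proposition 6]{Se}: for Galois number fields $L$ of fixed degree,
\begin{equation}\label{disc}
\log D_L\ll1+\sum_{q\text{ ramified in }L}\log q.
\end{equation}

\subsection{Proof of Theorem~\ref{equivalence}}
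Assume (1). Fix $\rho$ with $1/2<\Re\rho<1$, and let $n_\chi$ be the order of $L(s,\chi)$ at $\rho$. Foote and Murty~\cite{FM} proved that
\[\sum_\chi n_\chi^2\le(\ord_{s=\rho}\zeta_L)^2,\]
where the sum runs over the irreducible characters of $G^+$. By (1), the right side equals the term of the trivial character. So $n_\chi=0$ for $\chi\ne1$, and $\RH(u)$ holds for every $u$ of mean zero. Corollary~\ref{asymptotic} gives (2).

Now assume (2). Let $E\ne\Q$ be Galois over $\Q$, and let $u_E$ be the regular character of $\Gal(E/\Q)$ minus the trivial character. Its coefficients $a_E(n)$ are those of the negative logarithmic derivative of $\zeta_E/\zeta$. Choose primes $[E:\Q]<p<p'<2p$, and put $\beta=p/p'$. By the prime number theorem, $\beta$ can be taken arbitrarily close to $1/2$. So it suffices to show that $\zeta_E/\zeta$ has no zero with $\Re s>\beta$.

\emph{Step 1: the groups.} Let $H$ be the product of four cyclic groups, of orders $p^2,p,p'^2,p'$. Embed $H$ in $\Sy_N$ by its regular action, where $N=|H|$. Elements of $H$ of equal order are then conjugate in $\Sy_N$. As in~\cite{Hay1}, put $t_1=\mathds 1_{\{h_1\}}-\mathds 1_{\{h_2\}}$, where $h_1$ and $h_2$ have order $p$ and lie in the first and second factors respectively. If $p\nmid\ell$, they have equally many $\ell$-th roots of each order, so $v_\ell(t_1)=0$. Since $h_1$ is a $p$-th power and $h_2$ is not, $v:=v_p(t_1)$ has positive mean. Define $t_2$ in the same way, using $p'$ and the last two factors.

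\emph{Step 2: the fields.} For each cycle type in $\Sy_N$, fix a different prime greater than $N$ that splits completely in $E$. Fix also a monic squarefree polynomial modulo that prime with the corresponding factorization type. Let $Q$ be the product of these primes. Let $\mathcal F$ be the set of monic integer polynomials of degree $N$ having all the chosen reductions.

For $P\in\mathcal F$, the Galois group of $P$ over $E$ meets every conjugacy class of $\Sy_N$, so it equals $\Sy_N$. Writing $L_P$ for the splitting field of $P$ over $\Q$, we obtain
\[\Gal(L_PE/\Q)=\Sy_N\times\Gal(E/\Q).\]
Over $K=L_P^H$, consider the two races $t_\pm=t_2\otimes1\pm t_1\otimes u_E$, and put $u=v\otimes u_E$. Note that $u$ has mean zero and $u_E\circ f_p=u_E$. For $\ell<p'$, we therefore have $v_\ell(t_\pm)=0$, except that $v_p(t_\pm)=\pm u$. Also $\langle t_\pm,r_{p'}\rangle>0$. So both races have parameters $(p,p')$, and by (2) both counting functions are eventually negative. On the other hand, Lemma~\ref{degrees} gives
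\[\pi(x;L_PE/K;t_\pm)=\mp\frac1p\pi(x^{1/p};u)+O(x^{1/p'}).\]
Hence $\pi(z;u)\ll_Pz^\beta$. As $\beta>1/2$, the Dirichlet series $\sum a_P(n)n^{-s}$ attached to $u$ and $L_PE$ is holomorphic for $\Re s>\beta$. In other words, $\nu(\rho)=0$ there.

\emph{Step 3: averaging.} The absence of poles gives a bound that is uniform in $P$. Fix $\phi\in C_c^\infty((0,1))$. By~\eqref{zerocount} and~\eqref{EF}, for $y\ge1$,
\begin{equation}\label{uniform}
\sum_na_P(n)\phi(\log n-y)\ll e^{\beta y}\log(3D_{L_PE}),
\end{equation}
with a constant independent of $P$. We average this over the $P\in\mathcal F$ whose non-leading coefficients lie in $[0,QB)$, where $B=\lceil e^{3y}\rceil$. By~\eqref{disc}, the right side is $O(ye^{\beta y})$.

Let $q\le e^{y+1}$ with $q\nmid QD_E$. The reduction of $P$ modulo $q$ is uniformly distributed, up to an error $O(q/B)=O(1/q)$ in total variation. The proportion of monic polynomials of degree $N$ over $\F_q$ that are squarefree of a given type is the proportion of that cycle type in $\Sy_N$, up to $O(1/q)$. So the average of $a_P(q)$ is
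\[\langle v,1\rangle\,a_E(q)+O\Bigl(\frac{\log q}{q}\Bigr).\]
Higher prime powers and the excluded primes contribute $O(e^{y/2})$ to~\eqref{uniform}. Since $\langle v,1\rangle>0$, we conclude that
\[\sum_na_E(n)\phi(\log n-y)\ll ye^{\beta y}\qquad(y\ge1).\]
This sum vanishes for $y<-1$. Multiplying it by $e^{-sy}$ and integrating over $\R$, we find that $\widehat\phi(s)\sum_na_E(n)n^{-s}$ is holomorphic for $\Re s>\beta$. We can choose $\phi$ so that $\widehat\phi$ is non-zero at any given point. Hence $\zeta_E/\zeta$ has no zero with $\Re s>\beta$. \qed

\subsection{Prescribing Frobenius elements}
We return to the fields of \S\ref{kummer}.

\begin{lem}\label{frobenius}
Let $q\nmid mq_0D_M$. Let $\mathfrak q$ be a prime of $M$ above $q$, with Frobenius element $s\in\Delta$ of order $f$, and let $w'\in W^s$. There is an invertible residue class modulo $qO_M$ with the following property. If $\alpha$ lies in this class and satisfies~\eqref{admissible}, then $q$ is unramified in $L$, and any Frobenius element $g\in G^+$ above $\mathfrak q$ has image $s$ and satisfies $g^f=w'$.
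\end{lem}
\begin{proof}
If $\alpha$ is prime to $q$, then $q$ is unramified in $L$, and $g^f$ is the Frobenius element of $\mathfrak q$ in $L/M$. It commutes with $g$, so it lies in $W^s$. Its coordinates are the power residue symbols
\[\Bigl(\frac{\sigma\alpha}{\mathfrak q}\Bigr)_m=\sigma\Bigl(\Bigl(\frac{\alpha}{\sigma^{-1}\mathfrak q}\Bigr)_m\Bigr).\]
The symbols of $\alpha$ at the $|\Delta|/f$ primes above $q$ can be chosen freely. This gives $m^{|\Delta|/f}=|W^s|$ distinct values of $g^f$.
\end{proof}

\subsection{Proof of Theorem~\ref{biased}}
For (1), take the race $t$ of Case 3 in \S\ref{twoclassproof}, with $(\iota,\gamma)=(d,2d)$. Define $u$ and $b$ as in Lemma~\ref{race}. Exchanging $C_1$ and $C_2$ if necessary, we may assume that $b>0$. The data $G^+$, $u$ and $b$ do not depend on $\alpha$. By Lemma~\ref{visodd}, $u$ is odd, so (a) follows from Lemma~\ref{odd}(1). By~\eqref{case3}, $v_f=0$ for $d<f<2d$. In particular,
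\begin{equation}\label{oneterm}
\pi(x;L/K;t)=\pi(x^{1/d};u)+O(x^{1/(2d)}).
\end{equation}

Choose $s_0=(s_1,1,1)\in S$ with $s_1$ of order $d$. By Lemma~\ref{local}, $u$ takes one non-zero value on all $g$ with image $s_0$ and $g^d=w$. It takes the opposite value on all $g$ with image $s_0$ and $g^d=-w$, because $u$ is odd and $\Phi(s_0^{-1})=\Phi(s_0)$. It vanishes on elements of order prime to $m$.

Let $N$ be large. We apply Lemma~\ref{frobenius} to every $q\le3N$ with $q\nmid mq_0D_M$. If some $\mathfrak q$ above $q$ has Frobenius element $s_0$, we use it, with $w'=w$ when $q\le N$ and $w'=-w$ when $q>N$. For all other $q$ we take $w'=0$.

By the Chinese Remainder Theorem, these conditions and~\eqref{admissible} hold on a residue class modulo an integer of size $e^{O(N)}$. Choose $\alpha$ in this class, with coordinates of size $e^{O(N)}$ in a fixed integral basis. Every prime ramified in $L$ divides $mD_MN_{M/\Q}(\alpha)$, so $\log D_L\ll N$ by~\eqref{disc}. Chebotarev's theorem for the fixed field $M$ gives a constant $c\ne0$, independent of $N$, such that
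\begin{equation}\label{excursion}
\psi(N;u)=cN+o(N),\qquad\psi(3N;u)=-cN+o(N).
\end{equation}
For any one field $L$ we have $\psi(z;u)=o(z)$. So infinitely many fields arise as $N\to\infty$.

If $\RH(u)$ fails, then (b) follows from~\eqref{oneterm} and Lemma~\ref{odd}(2). Suppose that $\RH(u)$ holds, as it does under $\GRH(L)$. In Lemma~\ref{odd}(3) we have $c_0\ll\log N$. By~\eqref{excursion}, $F(\log N)$ and $F(\log3N)$ have opposite signs and absolute values $\gg\sqrt N$. For large $N$, Lemma~\ref{support} therefore shows that $I$ contains $[-b-1,b+1]$. By~\eqref{densities}, each sign occurs with positive lower density. This proves (b), and also $\overline\delta(t)<1$.

The race $t'=t_{C_1^{-1},C_2^{-1}}$ has the same root counts as $t$, and so the same $b$. Its function $u$ is the negative of that of $t$. Everything above applies to $t'$ as well, and~\eqref{densities} gives
\begin{equation}\label{sum}
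\underline\delta(t)+\underline\delta(t')\ge\eta\bigl((-b,\infty)\bigr)+\eta\bigl((-\infty,b)\bigr)=1+\eta\bigl((-b,b)\bigr)>1.
\end{equation}
So one of the two lower densities exceeds $1/2$, which proves (c). The two races have opposite fluctuations, so the excess in~\eqref{sum} is due entirely to the $2d$-th roots.

For (2), note that $2d\in\D(K)$ implies $d\in\D(K)$. With the functions from the proof of Theorem~\ref{classification}, consider for $c>0$ the two races
\[t=t_d^-+c\,\mu(2d)\,t_{2d},\qquad t'=-t_d^-+c\,\mu(2d)\,t_{2d}.\]
Both have parameters $(d,2d)$. Their functions $u$ are odd, opposite to each other, and independent of $c$. Their common value of $b$ is $c\langle t_{2d},r_{2d}\rangle/d>0$.

By Lemmas~\ref{support} and~\ref{odd}(1), $\eta$ has mean zero, so $0$ is interior to $I$. As $\eta$ has at most countably many atoms, we can choose $c$ so that $b$ and $-b$ are interior to $I$ and are not atoms. By~\eqref{densities}, $\delta(t)$ and $\delta(t')$ then exist and are less than $1$. By~\eqref{sum}, one of them exceeds $1/2$. \qed

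\section{Concluding remarks and open questions}
The proof of Corollary~\ref{asymptotic} shows that a zero-free half-plane $\Re s>B$ for $\zeta_L$, with $1/2\le B<1$, gives~\eqref{extreme} whenever $\gamma<\iota/B$. Such half-planes for all Dedekind zeta functions are announced in the preprint~\cite{Liu}, which we have not used. Theorem~\ref{twoclass} supplies two-class races with $\iota<\gamma<\iota/B$ to which this would apply.

We have not shown, under GRH alone, that every race with $\iota<\infty$ and $\gamma\ge2\iota$ falls under the second alternative of Theorem~\ref{dichotomy}. That statement contains the sign-change problem of Knapowski and Tur\'an. Nor have we considered the minimal group orders asked for in~\cite{Hay2}. We close with two further questions.

\medskip
\noindent\textbf{Question 1.} \emph{For a given field $K$, which of the pairs in Theorem~\ref{classification} are realized by two conjugacy classes, and which by an abelian extension $L/K$?}

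\medskip
\noindent\textbf{Question 2.} \emph{Does Theorem~\ref{equivalence} remain true when statement (2) is restricted to races between two conjugacy classes?}

\end{document}
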